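\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsfonts, amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\def\reg{\operatorname{reg}}
\def\sdeg{\operatorname{sdeg}}
\def\Tor{\operatorname{Tor}}
\def\ann{\operatorname{ann}}
\def\mm{{\mathfrak m}}
\def\nn{{\mathfrak n}}
\def\pp{{\mathfrak p}}

\begin{document}
\title{Regularity functions from ascending chains of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoa, Nguyen and Trung determined the functions $\reg I^{n-1}/I^n$ of ideals $I$ generated in a single degree in standard graded algebras. We give a short proof of their theorem, based on two observations. The regularities of the quotients by an ascending chain of graded ideals always form the defect sequence of a principal ideal, and along a chain of complete intersections these regularities can be any convergent sequence of non-negative integers. We also give short proofs of their theorems on $\reg R/I^n$, $\reg I^n$ and the saturation degree of $I^n$.
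\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be a field, $R$ a standard graded $k$-algebra and $\mm$ its maximal graded ideal. For a graded vector space $H$ we write $a(H)$ for the supremum of the degrees in which $H$ is non-zero, so that $a(0) = -\infty$. A finitely generated graded $R$-module $M$ has Castelnuovo-Mumford regularity
$$\reg M := \max\{a(H_\mm^i(M)) + i \mid i \ge 0\}.$$

Cutkosky, Herzog and Trung \cite{CHT} and Kodiyalam \cite{Ko} proved that $\reg I^n$ is linear for large $n$ if $I$ is a graded ideal of a polynomial ring, and Trung and Wang \cite{TW} removed the restriction on the ring. The initial values are harder to describe. For an $\mm$-primary ideal generated in degree $d$, Eisenbud and Harris \cite{EH} showed that $\reg I^n - dn$ weakly decreases, and Eisenbud and Ulrich \cite{EU} asked whether the successive drops weakly decrease too. In positive dimension, Dung and Hien \cite{DH} have realized every weakly increasing convergent sequence of integers starting with $0$, using polynomial rings and a suitable $d$.

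{\it In what follows, $I$ is always a proper graded ideal of $R$ which is not nilpotent.}

If $I$ is generated in degree $d$, the {\em defect sequences} of the functions $\reg I^{n-1}/I^n$, $\reg R/I^n$ and $\reg I^n$ are given for $n \ge 1$ by
$$c_n = \reg I^{n-1}/I^n - dn+1, \quad a_n = \reg R/I^n - dn+1, \quad e_n = \reg I^n - dn.$$
Hoa, Nguyen and Trung \cite{HNT} studied which sequences occur when the ring $R$ is allowed to vary. Our aim is a simpler proof of their main result \cite[Theorems 1.6--1.8]{HNT}, which we obtain with the addition of the last sentence below. \medskip

\noindent {\bf Theorem \ref{main}}.
{\it Fix $d \ge 1$. The defect sequences of $\reg I^{n-1}/I^n$, for ideals $I$ generated in degree $d$ with $\dim R/I = 0$ resp.~$\dim R/I \ge 1$, are exactly the weakly decreasing resp.~convergent sequences of non-negative integers. Each of them is realized by a principal ideal.}
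\medskip

The hard part of the proof in \cite{HNT} is the construction in positive dimension. There $I$ is a power of an ideal of several variables. The modules $I^{n-1}/I^n$ are found by intersecting monomial ideals, and their regularity by an auxiliary lemma on local cohomology \cite[Proposition 1.9 and Lemma 1.10]{HNT}.

We avoid these computations as follows. Any ascending chain $J_1 \subseteq J_2 \subseteq \cdots$ of proper graded ideals in a polynomial ring $A$ gives a principal ideal with defect sequence $\{\reg A/J_n\}$. For $A = k[x]$ this is the zero-dimensional construction of \cite[Proposition 1.5]{HNT}, which was our starting point. In one variable the regularities can only go down. With more variables we may take
$$J_n = (x_1,\ldots,x_{n-1},x_n^{c_n+1}).$$
Then $\reg A/J_n = c_n$, and $J_n \subseteq J_{n+1}$ whatever the exponents are, because $x_n \in J_{n+1}$. This is the whole construction.

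The necessary conditions also have short proofs. In particular, one exact sequence gives $c_n \ge 0$. This was proved in \cite[Proposition 1.3]{HNT} for ideals of positive height, by means of filter-regular sequences, and was left open there for height zero.

The construction of \cite{HNT} also allows one to prescribe $\dim R/I$, which is impossible with principal ideals (Remark \ref{principal}). We recover this refinement in Proposition \ref{dimension}. The ring used there is a variant of one introduced by Hoa, Nguyen and Trung for the saturation degree \cite[proof of Theorem 4.4]{HNT2}. We read off its invariants from a decomposition into cyclic modules.

The other theorems stated in the introduction of \cite{HNT} require no further rings. Theorems \ref{quotient}, \ref{power} and \ref{sdeg2} give their results on the possible functions $\reg R/I^n$, $\reg I^n$ and $\sdeg I^n$, where $\sdeg$ denotes the saturation degree; for the last one, a degenerate case has to be excluded. Theorem \ref{sdeg1} gives the asymptotic linearity of $\sdeg I^n$ without the use of partial regularities.

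Section 1 contains the proof of the main theorem, and Sections 2--4 treat the three remaining functions. No result of \cite{HNT} or \cite{HNT2} is assumed. References to \cite{HNT} follow the numbering of its first arXiv version.

\section{The function $\reg I^{n-1}/I^n$}

We will use two standard facts on a finitely generated graded $R$-module $M$.
\begin{itemize}
\item[(R1)] If $M$ has finite length, then $\reg M = a(M)$. The regularity of a finite direct sum is the largest regularity of a summand.
\item[(R2)] Let $A \to R$ be a graded homomorphism from a standard graded polynomial ring with maximal graded ideal $\nn$. If $M$ is finitely generated over $A$, then $H_\mm^i(M) = H_\nn^i(M)$, since $\nn R + \ann M$ contains a power of $\mm$. Hence $\reg M$ may be computed over $A$, and by \cite{EG},
$$\reg M = \max\{a(\Tor_i^A(M,k)) - i \mid i \ge 0\}.$$
\end{itemize}

We begin with the constraints on the defect sequence. The following lemma is well known, cf.~\cite[Proposition 2.1]{TW} and \cite[Lemma 2.1]{BC}. We include a proof for completeness.

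\begin{Lemma} \label{linear}
Let $P = k[t_1,\ldots,t_p]$ be bigraded by $\deg t_j = (d_j,1)$. Let $E$ be a finitely generated bigraded $P$-module and $E_n = \bigoplus_s E_{(s,n)}$. Then either $E_n = 0$ for $n \gg 0$, or $a(E_n)$ is asymptotically linear with slope in $\{d_1,\ldots,d_p\}$.
\end{Lemma}

\begin{proof}
The module $E$ has a finite filtration whose factors are shifts of rings $P/\pp$, with $\pp$ a bigraded prime. The maximum of finitely many linear functions eventually equals one of them, so we may assume that $E = P/\pp$. If $\pp$ contains all variables, then $E_n = 0$ for $n > 0$. Otherwise, choose $t_j \notin \pp$ with $d_j$ maximal. Since $t_j^n \notin \pp$, we have $a(E_n) = d_jn$.
\end{proof}

\begin{Proposition} \label{constraints}
Let $I$ be generated in degree $d$ and let $\{c_n\}$ be the defect sequence of $\reg I^{n-1}/I^n$. Then \par
{\rm (1)} $c_n \ge 0$ for all $n \ge 1$, \par
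{\rm (2)} $\{c_n\}$ is convergent, \par
{\rm (3)} $\{c_n\}$ is weakly decreasing if $\dim R/I = 0$.
\end{Proposition}

\begin{proof}
Write $R$ as a quotient of a standard graded polynomial ring $S$.

(1) In the exact sequence
$$\Tor_1^S(I^{n-1}/I^n,k) \to I^n/\mm I^n \to I^{n-1}/\mm I^{n-1}$$
the second map is zero, and the middle term is non-zero in degree $dn$. Hence so is the first term, and $\reg I^{n-1}/I^n \ge dn-1$ by (R2).

(2) We follow the argument of \cite{CHT,Ko}. The ring $G = \bigoplus_{n \ge 0} I^n/I^{n+1}$ is a quotient of $S[t_1,\ldots,t_p]$ with $\deg t_j = (d,1)$. Thus each of the finitely many non-zero modules $\Tor_i^S(G,k)$ is finitely generated over $k[t_1,\ldots,t_p]$. By Lemma \ref{linear} and (R2), $\reg I^n/I^{n+1}$ is asymptotically linear with slope $d$.

(3) As in \cite[Proposition 1.4]{HNT}, we note that $I^n/I^{n+1}$ is spanned by products of elements of $I^{n-1}/I^n$ with forms of degree $d$ in $I$. Hence $a(I^n/I^{n+1}) \le a(I^{n-1}/I^n)+d$, which means $c_{n+1} \le c_n$ by (R1).
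\end{proof}

For the converse we turn a chain of ideals into a principal ideal.

\begin{Proposition} \label{chain}
Let $J_1 \subseteq J_2 \subseteq \cdots$ be proper graded ideals of a standard graded polynomial ring $A$, and let $d \ge 1$. Set
$$R = A[y]/(J_1,\, J_2y^d,\, J_3y^{2d},\ldots), \qquad I = y^dR.$$
Then $\dim R/I = \dim A/J_1$, and $\{\reg A/J_n\}$ is the defect sequence of the function $\reg I^{n-1}/I^n$.
\end{Proposition}

\begin{proof}
Since the chain is ascending, $R$ is the direct sum of the $A$-modules $(A/J_n)y^t$ with $n \ge 1$ and $d(n-1) \le t < dn$. The ideal $I^n$ is the sum of those with $t \ge dn$, so it is non-zero. Therefore
$$I^{n-1}/I^n \cong \bigoplus_{t=d(n-1)}^{dn-1} (A/J_n)(-t)$$
as graded $A$-modules. This gives the dimension of $R/I$ and, by (R1) and (R2), the equality $\reg I^{n-1}/I^n = \reg A/J_n + dn-1$.
\end{proof}

\begin{Theorem} \label{main}
Fix $d \ge 1$. The defect sequences of $\reg I^{n-1}/I^n$, for ideals $I$ generated in degree $d$ with $\dim R/I = 0$ resp.~$\dim R/I \ge 1$, are exactly the weakly decreasing resp.~convergent sequences of non-negative integers. Each of them is realized by a principal ideal.
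\end{Theorem}

\begin{proof}
The conditions are necessary by Proposition \ref{constraints}. Conversely, let $\{c_n\}$ be a sequence of non-negative integers. If it is weakly decreasing, apply Proposition \ref{chain} to $A = k[x]$ and $J_n = (x^{c_n+1})$.

If it is convergent, choose $m \ge 2$ with $c_n = c_m$ for $n \ge m$. Apply Proposition \ref{chain} to $A = k[x_1,\ldots,x_m]$ and the ascending chain
$$J_n = (x_1,\ldots,x_{n-1},x_n^{c_n+1}) \ \text{ for } n \le m, \qquad J_n = J_m \ \text{ for } n > m.$$
Here $\dim A/J_1 = m-1 \ge 1$. In both cases $A/J_n$ is a hypersurface ring of degree $c_n+1$, so $\reg A/J_n = c_n$.
\end{proof}

The main theorem is now proved. It remains to control $\dim R/I$, and for this we have to give up principal ideals.

\begin{Remark} \label{principal}
Let $I = fR$ with $\deg f = 1$, and write $R$ as a quotient of a polynomial ring $S$. Then $I^{n-1}/I^n \cong (S/K_n)(1-n)$, where the preimages $K_n$ of the ideals $fR + (0:f^{n-1})$ form an ascending chain. If $c_n = 0$, then $K_n$ is generated by linear forms, hence prime. If $\{c_n\}$ begins with $0,1,0,1,\ldots,0$, where $1$ occurs $r$ times, the chain contains $r+1$ distinct primes. Thus $\dim R/I \ge r$.
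\end{Remark}

In the next construction, adapted from \cite[proof of Theorem 4.4]{HNT2}, each term of the sequence is carried by the powers of its own variable.

\begin{Proposition} \label{dimension}
Let $d, \delta \ge 1$ and $m \ge 2$. Let $\{c_n\}$ be non-negative integers with $c_n = c_m$ for $n \ge m$. Set $A = k[x_1,\ldots,x_\delta]$ and $\nn = (x_1,\ldots,x_\delta)$. Let $R$ be the quotient of $A[y_1,\ldots,y_m]$ by the ideal generated by
$$y_iy_j \ (i \ne j), \quad \nn y_1, \quad y_1^{d+c_1}, \quad \nn^{c_i+1}y_i^{d(i-1)} \ (2 \le i \le m), \quad y_i^{di} \ (2 \le i < m),$$
and let $I = (y_2^d,\ldots,y_m^d)R$. Then $\dim R/I = \delta$, and $\{c_n\}$ is the defect sequence of $\reg I^{n-1}/I^n$. Moreover, $a(H_\mm^0(I^{n-1}/I^n)) = dn+c_n-1$ unless $n = d = 1$ and $c_1 = 0$.
\end{Proposition}

\begin{proof}
The ring $R$ is the direct sum of $A$ and the cyclic $A$-modules $Ay_i^t$, $t \ge 1$. For $n \ge 1$, the ideal $I^n$ is the sum of those with $i \ge 2$ and $t \ge dn$.

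Thus $R/I$ is the direct sum of $A$, the free modules $Ay_i^t$ with $i \ge 2$, $t < d$, and the modules $Ay_1^t \cong k(-t)$ with $t < d+c_1$. In particular, $\dim R/I = \delta$.

For $n \ge 2$, $I^{n-1}/I^n$ is the direct sum of the modules $Ay_i^t$ with $i \ge 2$ and $d(n-1) \le t < dn$. Put $s = \min\{n,m\}$. Such a summand is zero if $i < s$, free if $i > s$, and isomorphic to $(A/\nn^{c_n+1})(-t)$ if $i = s$.

If $n = d = 1$ and $c_1 = 0$, we get $R/I = A$, which has regularity $0$. In all other cases, $I^{n-1}/I^n$ is the direct sum of a module of finite length with top degree $dn+c_n-1$ and a free $A$-module generated in degrees $\le dn-1$. The assertions follow from (R1) and (R2).
\end{proof}

\section{The function $\reg R/I^n$}

For the above ideals, the function $\reg R/I^n$ is determined by $\reg I^{n-1}/I^n$.

\begin{Lemma} \label{maximum}
Assume that $\dim R/I = 0$ or that $I$ is one of the ideals of Propositions \ref{chain} and \ref{dimension}. Then
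\begin{align*}
\reg R/I^n & = \max\{\reg I^{i-1}/I^i \mid 1 \le i \le n\},\\
a(H_\mm^0(R/I^n)) & = \max\{a(H_\mm^0(I^{i-1}/I^i)) \mid 1 \le i \le n\}.
\end{align*}
\end{Lemma}

\begin{proof}
If $\dim R/I = 0$, all four expressions equal the top degree of $R/I^n$. In the two constructions, we wrote $R$ as a direct sum of $A$-modules in such a way that every power of $I$ is a sum of some of them. Hence $R/I^n \cong \bigoplus_{i=1}^n I^{i-1}/I^i$ as graded $A$-modules, and (R2) applies.
\end{proof}

This yields \cite[Theorems 2.4 and 2.6]{HNT}.

\begin{Theorem} \label{quotient}
Fix $d \ge 1$ and consider ideals $I$ generated in degree $d$. \par
{\rm (1)} The defect sequences of $\reg R/I^n$ with $\dim R/I = 0$ are exactly the sequences of non-negative integers $\{a_n\}$ with $0 \le a_n - a_{n+1} \le d$ for all $n$. \par
{\rm (2)} Every convergent sequence of non-negative integers $\{a_n\}$ with $a_n - a_{n+1} \le d$ for all $n$ is the defect sequence of $\reg R/I^n$ for some $I$ with $\dim R/I \ge 1$. One may either take $I$ principal or prescribe $\dim R/I \ge 1$.
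\end{Theorem}

\begin{proof}
In the situation of Lemma \ref{maximum}, the defect sequences of $\reg R/I^n$ and $\reg I^{n-1}/I^n$ are related by
$$a_1 = c_1, \qquad a_{n+1} = \max\{a_n - d,\, c_{n+1}\}.$$
If $\dim R/I = 0$, then $a_n \ge c_n \ge c_{n+1} \ge 0$ by Proposition \ref{constraints}. Hence $a_n \ge 0$ and $a_n - d \le a_{n+1} \le a_n$.

Conversely, if $c_n - c_{n+1} \le d$ for all $n$, the recursion gives $a_n = c_n$. So the ideals of Theorem \ref{main} and Proposition \ref{dimension} realize all sequences in (1) and (2).
\end{proof}

\section{The function $\reg I^n$}

The next result is \cite[Theorem 3.2]{HNT}. We use the same family of rings as in that paper, but we choose the exponents directly for the given $d$.

\begin{Theorem} \label{power}
Let $d, m \ge 1$. Let $\{e_n\}$ be non-negative integers with $e_n - e_{n+1} \ge d$ for $n < m$ and $e_n = e_m$ for $n \ge m$. Then $\{e_n\}$ is the defect sequence of $\reg I^n$ for a principal ideal $I$ generated in degree $d$ with $\dim R/I = 0$.
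\end{Theorem}

\begin{proof}
Put $e = e_m$. Set $c_{i+1} = e_i - d+1$ for $1 \le i < m$, $c_{i+1} = e$ for $i \ge m$, and $c_1 = c_2$. This sequence is weakly decreasing, and $c_{i+1} > e$ for $1 \le i < m$. Let $I$ be the ideal of Proposition \ref{chain} for $A = k[x]$ and $J_n = (x^{c_n+1})$.

A basis of $I^n$ consists of the monomials $x^sy^t$ such that $s \le c_{i+1}$ and $di \le t < d(i+1)$ for some $i \ge n$. Those with $s > e$ span a submodule $N$, and they occur exactly for $n \le i < m$. Hence $N = 0$ if $n \ge m$. If $n < m$, then $N$ has finite length and
$$a(N) = \max_{n \le i < m} \big(c_{i+1} + d(i+1) - 1\big) = \max_{n \le i < m} (di + e_i) = dn+e_n.$$
The quotient $I^n/N \cong (k[x,y]/(x^{e+1}))(-dn)$ has positive depth and regularity $dn+e$. Therefore $N = H_\mm^0(I^n)$ and $\reg I^n = \max\{a(N), dn+e\} = dn+e_n$.
\end{proof}

Adjoining variables to $R$ does not change $\reg I^n$, so these sequences occur for every value of $\dim R/I$. As observed in \cite{HNT}, the theorem answers the question of Eisenbud and Ulrich in the negative.

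\begin{Example}
For $d = 1$ and the sequence $3,2,0,0,\ldots$, the proof gives $R = k[x,y]/(x^4,x^3y^2,xy^3)$ and $I = yR$. The successive drops are $1,2,0,\ldots$.
\end{Example}

\section{The function $\sdeg I^n$}

The saturation degree of $I$ is $\sdeg I := a(H_\mm^0(R/I))+1$. Its asymptotic behavior was determined in \cite[Theorem 4.5]{HNT} and, over a Noetherian base ring, in \cite[Theorem 3.3]{HNT2}. Both proofs go through partial regularities. We work with the socle of $R/I^n$ instead, as Herzog, Karimi and Mafi do for polynomial rings in \cite[proof of Theorem 1.8]{HKM}; see also \cite[Remark 2.5]{HNT2}.

\begin{Theorem} \label{sdeg1}
If $I$ has generators of degrees $d_1,\ldots,d_p$, then for $n \gg 0$ the function $\sdeg I^n$ is either constant, possibly $-\infty$, or linear with slope in $\{d_1,\ldots,d_p\}$.
\end{Theorem}

\begin{proof}
Let $x_1,\ldots,x_r$ be linear forms generating $\mm$, and let $U = 0:\mm$. The map $f \mapsto (x_1f,\ldots,x_rf)$ embeds $\bigoplus_{n \ge 0}(I^n:\mm)/U$ into a direct sum of $r$ copies of the Rees algebra of $I$. Hence its quotient
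$$E = \bigoplus_{n \ge 0}(I^n:\mm)/(I^n+U)$$
is finitely generated over the Rees algebra. Since $\mm E = 0$, it is finitely generated over $k[t_1,\ldots,t_p]$, where $t_j$ acts as the $j$-th generator of $I$.

For $n > a(U)$ we have $U \cap I^n = 0$, which gives an exact sequence
$$0 \to U \to (I^n:\mm)/I^n \to E_n \to 0.$$
The middle term is the socle of $H_\mm^0(R/I^n)$, so it has the same top degree. Thus $\sdeg I^n = \max\{a(U), a(E_n)\}+1$, and we conclude by Lemma \ref{linear}.
\end{proof}

If $\dim R/I = 0$, then $\sdeg I^n = \reg R/I^n+1$, and Theorem \ref{quotient}(1) describes all possible functions for ideals generated in degree $d$. For positive dimension we have the following form of \cite[Theorem 4.10]{HNT} and \cite[Theorem 4.4]{HNT2}.

\begin{Theorem} \label{sdeg2}
Let $d,\delta \ge 1$. Let $\{b_n\}$ be a convergent sequence of non-negative integers with $b_n - b_{n+1} \le d$ for all $n$ and $(d,b_1) \ne (1,0)$. Then there is an ideal $I$ generated in degree $d$ with $\dim R/I = \delta$ and $\sdeg I^n = dn+b_n$ for all $n \ge 1$.
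\end{Theorem}

\begin{proof}
Take the ideal of Proposition \ref{dimension} with $c_n = b_n$. By Lemma \ref{maximum},
$$\sdeg I^n = \max\{di+b_i \mid 1 \le i \le n\} = dn+b_n. \qedhere$$
\end{proof}

\begin{Remark}
The case $(d,b_1) = (1,0)$ is not excluded in \cite{HNT,HNT2}, but it cannot occur. If $\sdeg I = 1$, then $H_\mm^0(R/I)$ is non-zero in degree $0$. It then contains $1$, which forces $\dim R/I = 0$.
\end{Remark}

\end{document}
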